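\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,latexsym}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\Si}{\Sigma}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sech}{\operatorname{sech}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the connected sum theorem for constant mean
curvature surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of the results}

Two nondegenerate surfaces with the same constant mean curvature, which touch
at a point where their normals are opposite, can be joined by a small
catenoidal neck while keeping the mean curvature constant. This is the
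connected sum theorem of Mazzeo, Pacard and Pollack \cite{MPP}. The purpose of
this paper is to derive it from a single application of the contraction
principle, starting from an approximate solution given by a one-line formula.
We abbreviate constant mean curvature to CMC, and take the mean curvature to be
the sum of the principal curvatures.

Let $\Si_1$ and $\Si_2$ be compact, smooth, oriented, immersed surfaces with
boundary in $\R^3$. Suppose that interior points $p_i\in\Si_i$ are placed at
the origin, that the unit normal is $e_3=(0,0,1)$ at $p_1$ and $-e_3$ at $p_2$,
and that both surfaces have constant mean curvature $H_0$ for these normals.
In \cite{MPP}, $H_0=\pm1$; here it may be any real number.

\begin{definition}
The surface $\Si_i$ is {\bf nondegenerate} if its Jacobi operator
$\Delta+|A|^2$ is injective on the $\cC^{2,\alpha}$ functions which vanish on
$\del\Si_i$.
\end{definition}

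\begin{theorem}[Connected sum theorem]
\label{th:main}
Let $\Si_1$ and $\Si_2$ be as above and nondegenerate. Then there are $\e_0>0$
and surfaces $S_\e$, $0<\e\le\e_0$, such that:
\begin{enumerate}
\item $S_\e$ is the image of a smooth immersion of $\Si_1\#\Si_2$ with mean
curvature $H_0$.
\item $\del S_\e=\tau_1(\del\Si_1)\cup\tau_2(\del\Si_2)$ for some rigid motions
$\tau_i$ depending on $\e$.
\item As $\e\to0$, $S_\e$ tends to $\Si_1\cup\Si_2$ in the $\cC^\infty$
topology outside each ball $B_R$ about the origin, and $\del S_\e$ tends to
$\del\Si_1\cup\del\Si_2$ in the $\cC^\infty$ topology.
\item $\e^{-1}S_\e$ tends to a catenoid with vertical axis, in the
$\cC^\infty$ topology on compact sets.
\end{enumerate}
\end{theorem}

\begin{remark}
Convergence of immersed surfaces means convergence of parametrizations. As in
\cite{MPP}, intersections other than the one between $p_1$ and $p_2$ play no
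role. In particular, if further sheets of the $\Si_i$ happen to pass through
the origin, they are disregarded in item 4.
\end{remark}

Two geometric complements stated in \cite{MPP} also follow from the
construction, with little extra work.

\begin{proposition}[Distance]
\label{pr:dist}
The Hausdorff distance between $S_\e$ and $\Si_1\cup\Si_2$ is at most
$c\,\e|\log\e|$.
\end{proposition}

\begin{proposition}[Embeddedness]
\label{pr:emb}
Suppose that $p_1,p_2$ is the only pair of distinct points of
$\Si_1\sqcup\Si_2$ with the same image. Then $S_\e$ is embedded for small $\e$,
possibly after exchanging the two surfaces and reversing both normals, which
replaces $H_0$ by $-H_0$.
\end{proposition}

\noindent
The generic nondegeneracy of $S_\e$, which is a separate result of \cite{MPP},
is not considered here.

Gluing constructions for CMC surfaces go back to Kapouleas \cite{K1}, and Yang
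\cite{Y} obtained connected sums of complete minimal surfaces; see \cite{P} for
a general account of the method. The proof in \cite{MPP} uses the Cauchy data
matching of \cite{MP}. Each $\Si_i$ is bent by a Green function, cut at radius
$\e^{3/4}$ and placed in a six-parameter family. Nonlinear boundary value
problems are solved on the three pieces, the Cauchy data of the solutions are
expanded, and they are matched by a degree argument.

We need none of these steps, and no explicit expansion of the mean curvature.
The reason is that we measure perturbations by the same weight $r^{4/3}$ on the
neck and on the $\Si_i$, where $r$ is essentially the distance from the neck
axis. (In \cite{MPP} the exponent is positive on the neck and negative on the
$\Si_i$.) Because $4/3>1$, the Jacobi operator of the catenoid is surjective,
so there is no balancing condition, and the nonlinear terms are bounded
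uniformly in $\e$. It is therefore enough that the error of the approximate
solution tend to zero, at any rate. The price is that solutions on $\Si_i$ must
vanish at $p_i$ together with their gradient. These three conditions are met by
lifting and tilting $\del\Si_i$, which is exactly what item 2 allows.

The individual devices have precedents. The solution operator on the catenoid
is a variant of the one in \cite[\S4]{MPP}, and the use of rigid motions to
correct low modes also comes from that paper. Kleene \cite{Kl} solves the CMC
Dirichlet problem on a neck with weights $r^{1+\gamma}$, $0<\gamma<1$. Patching
local solutions into a right inverse is standard, cf.\ \cite{BP}, \cite{BM}.
The closest model for our linear step is the linear theory of the doubling
constructions of Kapouleas \cite{K2} and Kapouleas--McGrath \cite{KM}, where
one solves first on the necks and then on the base surface, modulo a finite
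dimensional space, with decay towards the necks. De Lellis, Hirsch, Lihn and
Spolaor \cite[\S4]{DHLS} add graph functions to the ends of a catenoid, and use
the same cancellation as in Lemma~\ref{le:comp}(i), in a local, symmetric
problem in higher dimensions. Our contribution is to combine these devices so
that the finite dimensional part of the problem becomes an elementary piece of
the linear theory. No result of these papers is used in the proof.

After fixing notation in \S2, we define the approximate solution in \S3 and set
up the equation in \S4. The two model linear problems are solved in \S5 and
combined in \S6. Theorem~\ref{th:main} is proved in \S7. The last section,
which is not needed for the theorem, contains the proofs of
Propositions~\ref{pr:dist} and \ref{pr:emb}.

\section{Notation}

We write $\Si=\Si_1\sqcup\Si_2$, and denote its immersion by $X$, its unit
normal by $\nu$ and its Jacobi operator by $J$. The mean curvature $H[Y]$ of an
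immersion $Y$ has the sign for which its derivative under a normal variation is
the Jacobi operator of $Y$. Since $H[X]$ is constant, the derivative of $H$ at
$X$ in the direction of any vector field $V$ is $J(V\cdot\nu)$.

We fix $\alpha=1/2$, $\delta=4/3$ and a smooth function $\lambda:\R\to[0,1]$
which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. The parameter $\e$
is always small, and constants $c$ are independent of it.

We use two facts from linear elliptic theory \cite[Chapter 6]{GT}. By the
Fredholm alternative, nondegeneracy makes $J$ an isomorphism from
$\{\psi\in\cC^{2,\alpha}(\Si):\psi|_{\del\Si}=0\}$ onto $\cC^{0,\alpha}(\Si)$.
By Schauder theory, a solution of a uniformly elliptic second order equation
with coefficients and right side bounded in $\cC^{k,\alpha}$ is locally bounded
in $\cC^{k+2,\alpha}$, in terms of these bounds and its supremum. This holds up
to any smooth part of the boundary on which the solution vanishes.

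Points of $\R^3$ are written $(x,z)$ with $x\in\R^2$. As $H_0$ is arbitrary, we
may dilate, which only multiplies $\e$ by a constant. So we assume that a
neighbourhood of $p_i$ in $\Si_i$ is the graph of a function $u_i$ over
$\{|x|\le3\}$, with $u_i(0)=0$ and $\nabla u_i(0)=0$. We write $u$ for $u_i$ on
$\Si_i$. Extend $r=|x|$ from the two discs $\{|x|\le2\}$ to a function on
$\Si$ which is smooth away from the $p_i$, takes values in $(2,3]$ outside
these discs, and equals $3$ on $\del\Si$.

\section{The approximate connected sum}

Let $M=M_\e$ be obtained from $\{r\ge\e\}\subset\Si$ by identifying the points
of the two circles $\{r=\e\}$ which have the same $x$. Define $s$ on all of $M$
by
\[
r=\e\cosh s,\qquad s\le0\ \text{ on }\Si_1,\qquad s\ge0\ \text{ on }\Si_2 .
\]
On the {\em neck} $\{r\le2\}$ we write $x=r(\cos\theta,\sin\theta)$ and use
$(s,\theta)$ as coordinates. This makes $M$ a smooth surface diffeomorphic to
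$\Si_1\#\Si_2$. With $\chi=1-\lambda(|s|)$, set
\begin{equation}
\label{eq:approx}
X_\e=(x,\ \e s+\chi u)\ \text{ on the neck},\qquad
X_\e=X+\e s\,e_3\ \text{ where }|s|\ge2 .
\end{equation}
The two formulas agree where both apply. We orient the neck by
$\del_\theta X_\e\times\del_sX_\e$, whose vertical component is $-r^2\tanh s$.
Since $\nu(p_1)=e_3$ and $\nu(p_2)=-e_3$, this is compatible with the
orientations of both $\Si_i$. Let $n$ be the unit normal and $J_\e$ the Jacobi
operator of $X_\e$. The map $(x,\e s)$ is a catenoid, with Jacobi operator
$r^{-2}L$, where
\[
L=\del_s^2+\del_\theta^2+2\sech^2s .
\]

\begin{definition}
A {\bf cell} is either the fixed compact surface $\{r\ge1\}$, with a fixed
finite atlas, or a band $\{|s-s_0|\le1,\ r\le2\}$ with $\e\cosh s_0\le2$, with
the coordinates $(s,\theta)$. For $a\in\R$ we set
\[
\|f\|_{k,a}=\sup_{B\ \mathrm{a\ cell}}\ (\sup_Br)^{-a}\,
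\|f\|_{\cC^{k,\alpha}(B)} .
\]
We write $f=\cO_k(\omega)$ if $\|f\|_{\cC^{k,\alpha}(B)}\le c\sup_B\omega$ for
every cell $B$, and $f=\cO(\omega)$ if this holds for every $k$.
\end{definition}

On each cell $r$ varies by a bounded factor. On $\{r\ge\rho\}$, for fixed
$\rho>0$ and $\e\le\rho/2$, these norms are uniformly equivalent to the
ordinary H\"older norms of $\Si$. Clearly $d(\e s)=\cO(\e)$, and on the neck
$x=\cO(r)$ and $\chi u=\cO(r^2)$. More generally,
\begin{equation}
\label{eq:taylor}
\|\chi\phi\|_{2,2}\le c\,\|\phi\|_{\cC^{2,\alpha}(\Si)}
\qquad\text{if }\ \phi(p_i)=0,\ d\phi(p_i)=0\ \text{ for } i=1,2,
\end{equation}
because the functions $t^{-2}\phi(tx)$, $0<t\le1$, are then bounded in
$\cC^{2,\alpha}(\{|x|\le2\})$ by $c\,\|\phi\|_{\cC^{2,\alpha}}$.

\begin{lemma}
\label{le:comp}
The map $X_\e$ is an immersion, $n=\cO(1)$, and
\begin{enumerate}
\item[(i)] $H[X_\e]-H_0=\cO(\e/r)$;
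\item[(ii)] the coefficients of $r^2J_\e-L$ are $\cO(r)$ on the neck;
\item[(iii)] the coefficients of $r^2(J_\e-J)$ are $\cO(\e/r)$ where
$|s|\ge2$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:}
Let $jY=(\del Y,\del^2Y)$ be the collection of first and second derivatives of
a map $Y$. The mean curvature, the normal and the coefficients of the Jacobi
operator are smooth functions of $jY$ on the open set $\Omega$ where $\del Y$
has rank two. On $\{r\ge1\}$ we have $jX_\e-jX=\cO(\e)$, and the lemma follows
there.

These functions are homogeneous of degrees $-1$, $0$ and $-2$ respectively.
Hence, on the neck, $rH[Y]$, the normal, and $r^2$ times each coefficient are
all of the form $\Theta(r^{-1}jY)$, with $\Theta$ a fixed smooth function on
$\Omega$. Consider
\[
Y_{ab}=(x,\ a\,\e s+b\,\chi u),\qquad a,b\in[0,1],
\]
where we only allow $a=1$ if $|s|\le1$. The induced metric is at least
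$\frac12r^2(ds^2+d\theta^2)$. Indeed, for $|s|\le1$ it is that of the catenoid,
and for $|s|\ge1$ it dominates $|dx|^2=r^2(\tanh^2s\,ds^2+d\theta^2)$. Since
also $r^{-1}jY_{ab}=\cO(1)$, these jets stay in a fixed compact subset of
$\Omega$. They are affine in $(a,b)$, with $a$-derivative $\cO(\e/r)$ and
$b$-derivative $\cO(r)$. By the chain rule,
$\Theta_{ab}=\Theta(r^{-1}jY_{ab})$ satisfies
\[
\Theta_{ab}=\cO(1),\qquad \del_b\Theta_{ab}=\cO(r),\qquad
\del_a\Theta_{ab}=\cO(\e/r),\qquad \del_a\del_b\Theta_{ab}=\cO(\e).
\]
Now $Y_{11}=X_\e$ and $Y_{10}$ is the catenoid. Where $|s|\ge2$, moreover,
$Y_{01}=X$ and $Y_{00}$ is planar. So the first three estimates give
$n=\cO(1)$, (ii) and (iii). For (i), take $\Theta_{ab}=rH[Y_{ab}]$, so that
$\Theta_{10}=\Theta_{00}=0$. Where $|s|\ge2$,
\[
r\,(H[X_\e]-H_0)=\Theta_{11}-\Theta_{10}-\Theta_{01}+\Theta_{00}=\cO(\e).
\]
Where $|s|\le3$, we have $rH[X_\e]=\Theta_{11}-\Theta_{10}=\cO(r)$ and
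$r\le c\,\e$. \hfill$\Box$

\section{The mean curvature operator near the approximate connected sum}

Let $K=(K_1,K_2)$ be a pair of Killing fields of $\R^3$. On $\Si_i$ we write
$e^KX$ for the composition of $X$ with the time one flow of $K_i$, and
$K^\perp=K_i(X)\cdot\nu$. Since rigid motions preserve mean curvature,
$JK^\perp=0$. Let $\beta=1-\lambda(r)$, which vanishes for $r\le1$ and equals
$1$ near $\del M$, and define
\[
Y(w,K)=X_\e+w\,n+\beta\,(e^KX-X),\qquad F(w,K)=H[Y(w,K)]-H_0 .
\]
We seek a zero of $F$, using the Banach spaces
\[
\cE=\{(w,K):\ w\in\cC^{2,\alpha}(M),\ w|_{\del M}=0\},\qquad
\cF=\cC^{0,\alpha}(M),
\]
with the norms $\|w\|_{2,\delta}+|K|$ and $\|f\|=\|f\|_{0,\delta-2}$. As
$r\ge\e$,
\begin{equation}
\label{eq:small}
f=\cO_0(\e/r)\quad\Longrightarrow\quad \|f\|\le c\,\e^{2/3}.
\end{equation}
In particular $\|F(0)\|\le c\,\e^{2/3}$, by Lemma~\ref{le:comp}(i).

\begin{lemma}
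\label{le:nonlin}
On a ball about $0$ in $\cE$ of radius independent of $\e$, the maps $Y(w,K)$
are immersions transverse to $n$, and $F$ is a smooth map into $\cF$ with
$\|D^2F\|\le c$. Furthermore,
\[
DF(0)(w,K)=J_\e w+J(\beta K^\perp)+\cO(\e|K|).
\]
\end{lemma}

\noindent{\bf Proof:}
Let $\Theta$ be the function on $\Omega$ which gives the mean curvature. On a
band contained in $\{r\le1\}$,
\[
F(w,K)+H_0=r^{-1}\,\Theta\big(r^{-1}jX_\e+r^{-1}j(wn)\big).
\]
The term $r^{-1}j(wn)$ is linear in $w$ and is
$\cO_0(r^{\delta-1}\|w\|_{2,\delta})$. Since $\delta>1$, it is uniformly small
if $\|w\|_{2,\delta}$ is small. Then $Y(w,K)$ is an immersion transverse to
$n$, and the argument of $\Theta$ stays in a fixed compact subset of $\Omega$
and is bounded in $\cC^{0,\alpha}$. On such a set, composition with $\Theta$ is
a smooth map of $\cC^{0,\alpha}$ with bounded derivatives. So the second
derivative of $F$ in the directions $w'$, $w''$ is
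$\cO_0(r^{2\delta-3}\|w'\|_{2,\delta}\|w''\|_{2,\delta})$, and
$r^{2\delta-3}\le r^{\delta-2}$, as required.

All other cells lie in the fixed compact surface $\{r\ge1/8\}$. There $F$ is a
fixed smooth function of the point, $K$, $jX_\e$ and $j(wn)$, and
$jX_\e-jX=\cO(\e)$. This proves the first assertion. It also shows that the
derivative in $K$ at $0$, which is supported in $\{r\ge1\}$, differs by
$\cO(\e|K|)$ from the corresponding derivative of $H$ at $X$, which is
$J(\beta K^\perp)$. The derivative in $w$ at $0$ is $J_\e$. \hfill$\Box$

\section{The Jacobi operators of the catenoid and of $\Si$}

On the whole cylinder $\R\times S^1$ we define $\|\cdot\|_{k,a}$ as before,
using all bands $\{|s-s_0|\le1\}$ and the weight $r=\e\cosh s$.

\begin{lemma}
\label{le:cat}
There is a linear operator $G$, independent of $\e$, such that $LGf=f$ on
$\R\times S^1$ and $\|Gf\|_{2,\delta}\le c\,\|f\|_{0,\delta}$.
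\end{lemma}

\noindent{\bf Proof:}
The weight $r^\delta$ is comparable to $\e^\delta m$, where
$m(s)=\cosh\delta s$. Suppose that $|f|\le m$. The Fourier coefficients of $f$
in $\theta$ satisfy $|f_k|\le m$, and we must solve
\[
v_k''-k^2v_k+2\sech^2s\;v_k=f_k .
\]

For $|k|\ge2$, let $T_k$ be convolution with the positive kernel
$e^{-|k||s|}/(2|k|)$. It inverts $k^2-\del_s^2$, and $T_km=m/(k^2-\delta^2)$.
Since $\delta^2+2<4$, the map $v\mapsto T_k(2\sech^2s\;v-f_k)$ is a contraction
for the norm $\sup|v|/m$. Its fixed point $v_k$ solves the equation, and
\[
|v_k|\le\frac{m}{k^2-\delta^2-2}.
\]

For $|k|\le1$, take the solution with $v_k(0)=v_k'(0)=0$. For $s\ge0$, the
function $y=|v_k|+|v_k'|$ satisfies
$y(s)\le\int_0^s\big((1+2\sech^2t)\,y+m\big)\,dt$. Gronwall's inequality gives
\begin{equation}
\label{eq:gronwall}
y(s)\le e^2\int_0^se^{s-t}\,m(t)\,dt ,
\end{equation}
which is at most $c\,m(s)$ because $\delta>1$. The case $s\le0$ is symmetric.

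These bounds are summable in $k$. So $Gf=\sum_kv_ke^{\mathrm{i}k\theta}$ is
continuous, satisfies $|Gf|\le c\,m$, and solves $LGf=f$ weakly. Elliptic
regularity and the interior Schauder estimate on each band finish the proof.
\hfill$\Box$

\medskip

The next lemma is the only place where nondegeneracy is used.

\begin{lemma}
\label{le:outer}
For $g\in\cC^{0,\alpha}(\Si)$ there are $\phi\in\cC^{2,\alpha}(\Si)$ and $K$,
depending linearly on $g$, such that
$\|\phi\|_{\cC^{2,\alpha}}+|K|\le c\,\|g\|_{\cC^{0,\alpha}}$ and
\[
J\phi+J(\beta K^\perp)=g,\qquad \phi|_{\del\Si}=0,\qquad
\phi(p_i)=0,\qquad d\phi(p_i)=0 .
\]
\end{lemma}

\noindent{\bf Proof:}
Solve $J\psi=g$ with $\psi|_{\del\Si}=0$. For $a\in\R$ and $b\in\R^2$, the
Killing field $(x,z)\mapsto(-zb,\ a+b\cdot x)$ has normal component
$\pm(a+b\cdot x)+O(|x|^2)$ near $p_i$. So there is a unique $K_i$ of this form
for which $\psi+K^\perp$ and its differential vanish at $p_i$. Put
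$\phi=\psi+(1-\beta)K^\perp$. Then $\phi+\beta K^\perp=\psi+K^\perp$, and
$JK^\perp=0$. \hfill$\Box$

\section{The linearized operator on the connected sum}

\begin{proposition}
\label{pr:inverse}
For small $\e$ there is a linear map $P:\cF\to\cE$ such that $\|P\|\le c$ and
$\|DF(0)P-I\|\le1/4$.
\end{proposition}

\noindent{\bf Proof:}
Let $\rho\in(0,1/2)$ be a constant to be chosen, and assume that
$\e\cosh3\le\rho$. In this proof $c$ is independent of $\rho$, while $c_\rho$
may depend on it. The cutoff $\zeta=\lambda(r/\rho)$ is $\cO(1)$ uniformly in
$\rho$.

Given $f\in\cF$, we first solve on the neck. Extend $r^2\zeta f$ by zero to the
cylinder, and set
\[
v=\zeta\,G(r^2\zeta f),\qquad g=f-r^{-2}Lv .
\]
By Lemma~\ref{le:cat}, $\|v\|_{2,\delta}\le c\,\|f\|$, and $g$ vanishes for
$r\le\rho$. Thus $g$ extends by zero to a function on $\Si$, with
$\|g\|_{\cC^{0,\alpha}(\Si)}\le c_\rho\|f\|$. Let $(\phi,K)$ be given by
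Lemma~\ref{le:outer}, and define
\[
Pf=(v+\chi\phi,\ K).
\]
By (\ref{eq:taylor}), $\|\chi\phi\|_{2,2}+|K|\le c_\rho\|f\|$. Hence
$\|P\|\le c_\rho$.

Note that $J\phi=g-J(\beta K^\perp)$ vanishes for $r\le\rho$, so that it is
also a function on $M$. Since $f=r^{-2}Lv+J\phi+J(\beta K^\perp)$,
Lemma~\ref{le:nonlin} gives
\begin{equation}
\label{eq:error}
DF(0)Pf-f=(J_\e-r^{-2}L)\,v+\big(J_\e(\chi\phi)-J\phi\big)+\cO(\e|K|).
\end{equation}
The function $v$ is supported in $\{r\le2\rho\}$, so by Lemma~\ref{le:comp}(ii)
the first term has norm at most $c\,\rho\,\|f\|$.

The second term is $\cO_0(\|\chi\phi\|_{2,2}\,\e/r)$. Where $|s|\ge2$ it equals
$(J_\e-J)\phi$, and this follows from Lemma~\ref{le:comp}(iii). Where $|s|\le3$
we have $J\phi=0$ and $\e/r\ge1/\cosh3$, while
$J_\e(\chi\phi)=\cO_0(\|\chi\phi\|_{2,2})$ by Lemma~\ref{le:comp}(ii).

Using (\ref{eq:small}), we conclude that
\[
\|DF(0)P-I\|\le c\,\rho+c_\rho\,\e^{2/3}.
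\]
Now fix $\rho$ so that $c\,\rho\le1/8$, and then take $\e$ small.
\hfill$\Box$

\section{Proof of the connected sum theorem}

Consider the map $\Phi(f)=f-F(Pf)$. By Lemma~\ref{le:nonlin} and
Proposition~\ref{pr:inverse},
\[
\|D\Phi(f)\|\le\tfrac14+c\,\|f\|\le\tfrac12
\]
on a closed ball about $0$ in $\cF$ whose radius is independent of $\e$. Also
$\|\Phi(0)\|=\|F(0)\|\le c\,\e^{2/3}$. For small $\e$, therefore, $\Phi$ is a
contraction of this ball, and its unique fixed point $f_\e$ satisfies
$\|f_\e\|\le2\|F(0)\|$. Put $(w,K)=Pf_\e$ and $Y_\e=Y(w,K)$. Then
\begin{equation}
\label{eq:solution}
H[Y_\e]=H_0,\qquad \|w\|_{2,\delta}+|K|\le c\,\e^{2/3}.
\end{equation}
We set $S_\e=Y_\e(M)$ and check the four assertions.

\medskip
\noindent{\bf 1.} In local coordinates the equation $H[Y(0,K)+wn]=H_0$ reads
\[
a^{kl}(\cdot,w,\del w)\,\del_k\del_lw=b(\cdot,w,\del w),
\]
with $a^{kl}$ and $b$ smooth. It is elliptic, since $a^{kl}$ is the inverse
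metric of $Y_\e$ times the normal component of $n$. If $w\in\cC^{k+1,\alpha}$
with $k\ge1$, then the coefficients and the right side are in
$\cC^{k,\alpha}$, and so $w\in\cC^{k+2,\alpha}$. Hence $Y_\e$ is smooth up to
the boundary.

\medskip
\noindent{\bf 2.} On $\del\Si_i$ we have $w=0$ and $\beta=1$, and $s$ is a
constant $s_i$. So there $Y_\e=e^{K_i}X+\e s_i\,e_3$, which is a rigid motion
applied to $X$.

\medskip
\noindent{\bf 3.} Fix $\sigma>0$. On $\{r\ge\sigma\}$ we have $Y(0,K)\to X$ and
$n\to\nu$ smoothly, and $w\to0$ in $\cC^{2,\alpha}$. The induction in 1 is thus
uniform in $\e$, and bounds all derivatives of $w$ on $\{r\ge2\sigma\}$. It
follows that $Y_\e\to X$ in $\cC^\infty$ on this set, which contains $\del\Si$.
The rest of $M$ is mapped into a ball about the origin of radius
$c\,\sigma+o(1)$, which lies in $B_R$ if $\sigma$ and $\e$ are small.

\medskip
\noindent{\bf 4.} On each set $\{|s|\le T\}$, the maps $\e^{-1}X_\e$ converge
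smoothly to the catenoid $(\cosh s\cos\theta,\cosh s\sin\theta,s)$. By
(\ref{eq:solution}), the $\cC^{2,\alpha}$ norm of $\e^{-1}w$ there is at most
$c_T\,\e$. Since $H[\e^{-1}Y_\e]=\e H_0$, the same induction shows that
$\e^{-1}Y_\e$ converges smoothly to this catenoid on compact subsets of the
cylinder.

Nothing else remains in a compact set after the dilation. On $\{r\le1\}$ the
horizontal part of $Y_\e$ is $x+\cO_2(\e^{2/3}r^\delta)$, so
$|\e^{-1}Y_\e|\ge\frac12\cosh s$. On $\{r\ge1\}$, $Y_\e$ converges to $X$, which
avoids the origin apart from the extra sheets of Remark 1. This proves
Theorem~\ref{th:main}. \hfill$\Box$

\begin{remark}
The family is continuous in $\e$, in the $\cC^2$ topology. Near a given
$\e_*>0$, identify the $M_\e$ by diffeomorphisms depending smoothly on $\e$.
Any sequence $\e\to\e_*$ has a subsequence along which $f_\e$ converges
uniformly to some $f$ with $\|f\|\le c\,\e_*^{2/3}$. The supremum bound for
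$G$, uniqueness for the Dirichlet problem on $\Si$ and the uniform
$\cC^{2,\alpha}$ bounds show that $Pf_\e\to Pf$ in $\cC^2$. Hence $F(Pf)=0$,
and $f=f_{\e_*}$ by uniqueness of the fixed point.
\end{remark}

\section{Distance and embeddedness}

Both propositions follow from a sharper form of (\ref{eq:solution}), obtained
by examining the first iterate of $\Phi$. Set $\ell=|\log\e|$, so that
$1+|s|\le c\,\ell$ on $M$.

\begin{lemma}
\label{le:sharp}
The solution satisfies $|K|\le c\,\e\ell$ and
$w=\cO_2\big(\e\,r\,(1+|s|)\big)$.
\end{lemma}

\noindent{\bf Proof:}
Let $f_0=\Phi(0)=-F(0)$, which is $\cO(\e/r)$, and follow the construction of
$Pf_0$. We have $r^2\zeta f_0=\cO(\e r)$. The proof of Lemma~\ref{le:cat}
applies with $m=\cosh s$ and produces the same solution, the only change being
that (\ref{eq:gronwall}) loses a factor $1+|s|$. Hence
$v=\cO_2(\e r(1+|s|))$.

The corresponding $g$, $\phi$ and $K$ therefore have norms at most $c\,\e\ell$,
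and so does each term on the right of (\ref{eq:error}). By Taylor's formula,
$\|F(Pf_0)\|\le c\,\e\ell+c\,\e^{4/3}$. Since $\Phi$ has Lipschitz constant
$1/2$,
\[
\|f_\e-f_0\|\le2\,\|\Phi(f_0)-f_0\|=2\,\|F(Pf_0)\|\le c\,\e\ell .
\]
Writing $Pf_\e=Pf_0+P(f_\e-f_0)$, we get $|K|\le c\,\e\ell$ and
$w=\cO_2(\e r(1+|s|)+\e\ell\,r^\delta)$. Finally $\ell\le|s|+|\log r|$, and
$r^{\delta-1}|\log r|$ is bounded. \hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition~\ref{pr:dist}:}
By (\ref{eq:approx}) and Lemma~\ref{le:sharp}, $|Y_\e-X|\le c\,\e\ell$ on
$\{r\ge\e\}$. The two deleted discs have diameter at most $c\,\e$.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition~\ref{pr:emb}:}
The function $u_2-u_1$ has no zero on the punctured disc. After the exchange
described in the statement, if necessary, we have $u_2\ge u_1$. Suppose that
$Y_\e(q)=Y_\e(q')$ with $q\ne q'$, along a sequence $\e\to0$.

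Away from the $p_i$ the maps $Y_\e$ converge in $\cC^1$ to the embedding $X$,
so $r(q)$ and $r(q')$ tend to $0$. Their ratio tends to $1$, because the
horizontal part of $Y_\e$ is $x+o(r)$. By item 4, neither $s(q)$ nor $s(q')$
has a bounded subsequence. They cannot have the same sign either: on the
annulus $\frac12\le|x|/r(q)\le2$ of either sheet, $Y_\e/r(q)$ converges in
$\cC^1$ to the inclusion of a flat annulus.

So we may assume that $s(q)\to+\infty$ and $s(q')\to-\infty$. At both points
$w=o(\e|s|)$, by Lemma~\ref{le:sharp}. The common image $(x_0,z_0)$ then
satisfies
\[
z_0-u_2(x_0)=(1+o(1))\,\e\,s(q)>0,\qquad
z_0-u_1(x_0)=(1+o(1))\,\e\,s(q')<0,
\]
which contradicts $u_2\ge u_1$. \hfill$\Box$

\end{document}
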